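\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\fa{{\mathfrak a}}
\def\a{{\boldsymbol a}}
\def\bc{{\boldsymbol c}}
\def\e{{\boldsymbol e}}
\def\p{{\boldsymbol p}}
\def\bt{{\boldsymbol t}}
\def\bu{{\boldsymbol u}}
\def\bv{{\boldsymbol v}}
\def\w{{\boldsymbol w}}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\z{{\boldsymbol z}}
\def\0{{\boldsymbol 0}}
\def\1{{\boldsymbol 1}}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\nil}{nil}

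\title{Bernstein--Sato polynomials of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur, Musta\c{t}\u{a}, and Saito described the roots of the
Bernstein--Sato polynomial of a monomial ideal by means of the faces of
its Newton polyhedron. Their description does not give the
multiplicities.

We determine the multiplicities for all monomial ideals. They are
nilpotency indices of divisor classes on toric varieties attached to the
faces. For a normal ideal we obtain a closed formula, which involves only
the Newton polyhedron. We also show that every subcomplex of the boundary
of a rational polytope occurs in the general formula.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein--Sato polynomial is a basic invariant of the singularities
of a polynomial $f$. Its roots locate the poles of the distribution
$|f|^{2s}$, and their multiplicities bound the orders of these poles.
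Budur, Musta\c{t}\u{a}, and Saito \cite{BMS1} extended it to arbitrary
ideals, with monomial ideals as their main class of examples.

Put $\N=\{0,1,2,\ldots\}$. Let
$$
\fa=\langle x^{\a_1},\ldots,x^{\a_r}\rangle\subseteq\C[x_1,\ldots,x_n]
\qquad(\a_j\in\N^n)
$$
be a nonzero proper monomial ideal. The generators need not be minimal.
Write $f_j=x^{\a_j}$, and let $D$ be the Weyl algebra in
$x_1,\ldots,x_n$. The {\it Bernstein--Sato polynomial} $b_\fa(s)$ is the
monic polynomial of least degree such that
$$
b_\fa(s_1+\cdots+s_r)\prod_j f_j^{s_j}\in
\sum_{\bc}D[s_1,\ldots,s_r]\prod_{c_j<0}\binom{s_j}{-c_j}
\prod_j f_j^{s_j+c_j},
$$
where $\bc$ runs over the vectors in $\Z^r$ with $c_1+\cdots+c_r=1$.
It exists and is independent of the generators \cite{BMS1}. We denote by
$m(\alpha)$ the multiplicity of $-\alpha$ as a root of $b_\fa(s)$.

In \cite{BMS1}, the computation of $b_\fa(s)$ was reduced to an
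elimination problem for an explicit ideal $J$ of a commutative polynomial
ring. From this, the set of roots was determined in \cite{BMS2}: they come
from certain pairs $(Q,\p)$ of a face $Q$ of the Newton polyhedron and a
lattice point $\p$ in its linear span. The same set was recovered from
positive characteristic in \cite{BMS3} and by Quinlan-Gallego \cite{QG}.
These results decide whether $m(\alpha)>0$. To our knowledge, no
corresponding description of the number $m(\alpha)$ has been given, even
for normal ideals.

Here we give such a description for every $\fa$. We move a zero of $J$
and count the factors of each generator which vanish there. The local ring
of $J$ then turns out to be governed by the faces {\it around} $Q$ for
which $\p$ still gives a root. These faces form a subcomplex $\cK(Q,\p)$
of the boundary of a polytope, and $m(\alpha)$ is the largest nilpotency
index of a divisor class on the toric varieties of these subcomplexes
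(Theorem \ref{thm:main}). For a normal ideal, the index is simply the
codimension of a face (Theorem \ref{thm:normal}). In general all
subcomplexes occur (Theorem \ref{thm:real}), and already in four variables
the inclusions among the faces concerned do not determine $m(\alpha)$.

For the count of vanishing factors, we use a lemma of Mutsumi Saito
\cite{Sai} on negative supports. The resulting products of linear forms
appear in the study of logarithmic $A$-hypergeometric series
\cite{Sai,OS,Nag}. Cohomology rings of complete toric varieties occur as
indicial rings of hypergeometric systems in \cite{HLY}; see also
\cite[\S 3.6]{SST}.

The plan is the following. In Section 2 we recall the ideal $J$ and
localize it. In Section 3 we express the local rings by faces of the
Newton polyhedron. In Section 4 we define the index of a subcomplex, and
we compute it for the subcomplexes cut out by a linear inequality.
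Sections 5 and 6 contain the main results. Two examples (Examples
\ref{ex:1-1} and \ref{ex:2-1}) are continued from section to section.

\section{Falling factorials and negative supports}

In this section, we reduce $m(\alpha)$ to a local problem.

Put $N=r+n$, and let $\a_{r+i}=\e_i$ $(1\le i\le n)$ be the unit vectors.
Let $A=(\a_1,\ldots,\a_N)$ and $\1=\e_1+\cdots+\e_n$. Define $\w\in\Z^N$
by $w_j=1$ for $j\le r$ and $w_j=0$ for $j>r$. Set
$$
L:=\{\bu\in\Z^N\,|\,A\bu=\0\},\qquad
H:=\{\bv\in\C^N\,|\,A\bv=-\1\}.
$$
Let $\theta=(\theta_1,\ldots,\theta_N)$ be the coordinates of $\C^N$. For
$\bu\in\Z^N$, put
$$
[\theta]_{\bu_-}:=\prod_{u_j<0}
\theta_j(\theta_j-1)\cdots(\theta_j+u_j+1).
$$
In the coordinate ring of $H$, consider the ideal
$$
J:=\langle\,[\theta]_{\bu_-}\,|\,\bu\in L,\ \w\cdot\bu=1\,\rangle .
$$

\begin{proposition}[{\cite[\S 4]{BMS1}}]
\label{prop:BMS}
The polynomial $b_\fa$ is the monic polynomial $b$ of least degree with
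$b(\w\cdot\theta)\in J$.
\end{proposition}

In \cite{BMS1}, this is stated for the ideal of $\C[s_1,\ldots,s_r]$
generated by
$$
\prod_{c_j<0}\binom{s_j}{-c_j}
\prod_{l_i(\bc)>0}\binom{l_i(s)+l_i(\bc)}{l_i(\bc)}
\qquad(c_1+\cdots+c_r=1),
$$
where $l(s)=\sum_{j\le r}s_j\a_j$. Under $\theta=(s,-\1-l(s))$ and
$\bu=(\bc,-l(\bc))$, these generators agree with ours up to nonzero
constants.

The {\it negative support} of $\bv\in\C^N$ is
$\nsupp(\bv)=\{j\,|\,v_j\in\Z_{<0}\}$. For $\bv\in H$ and $\bu\in L$, set
$$
I_\bu:=\nsupp(\bv+\bu)\setminus\nsupp(\bv)
=\{j\,|\,v_j\in\N,\ v_j+u_j<0\}.
$$
Let $\bt=(t_1,\ldots,t_N)$ be variables, and write
$t^\sigma=\prod_{j\in\sigma}t_j$.

\begin{lemma}[{cf. \cite[Lemmas 5.1 and 6.1]{Sai}}]
\label{lem:order}
We have $[\bv+\bt]_{\bu_-}=t^{I_\bu}g(\bt)$ for a polynomial $g$ with
$g(\0)\neq0$.
\end{lemma}

\begin{proof}
For each $j$, at most one of the factors $v_j+t_j-i$ $(0\le i<-u_j)$
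vanishes at $\bt=\0$. There is one exactly when $j\in I_\bu$, and then it
equals $t_j$.
\end{proof}

For an element $f$ of a ring $B$, let $\nil(f;B)$ be the least $k\ge0$
with $f^k=0$. It is $0$ only for $B=0$. Set
$$
B_\bv:=\C[\bt]\big/\bigl(
\langle\,t^{I_\bu}\,|\,\bu\in L,\ \w\cdot\bu=1\,\rangle
+\langle A\bt\rangle\bigr).
$$

\begin{corollary}
\label{cor:local}
We have
$$
m(\alpha)=\max\{\nil(\w\cdot\bt;B_\bv)\,|\,
\bv\in H,\ \w\cdot\bv=-\alpha\}.
$$
\end{corollary}

\begin{proof}
Write $b_\fa(s)=(s+\alpha)^{m(\alpha)}b_1(s)$. By Proposition
\ref{prop:BMS}, $m(\alpha)$ is the least $k$ with
$(\w\cdot\theta+\alpha)^kb_1(\w\cdot\theta)\in J$. We test this condition
in the local ring at each $\bv\in H$. If $\w\cdot\bv\ne-\alpha$, it holds
for all $k\ge 0$.

If $\w\cdot\bv=-\alpha$, then $b_1(\w\cdot\theta)$ is a unit at $\bv$. Put
$\theta=\bv+\bt$. By Lemma \ref{lem:order}, the condition says that
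$(\w\cdot\bt)^k$ vanishes in the localization of $B_\bv$ at the origin.
Since $B_\bv$ is graded and $(\w\cdot\bt)^k$ is homogeneous, this means
that it vanishes in $B_\bv$.
\end{proof}

\begin{example}
\label{ex:1-1}
Let $\fa=\langle x_2x_3,\,x_1x_3,\,x_1x_2\rangle$. Then
$$
A=\begin{pmatrix}0&1&1&1&0&0\\1&0&1&0&1&0\\1&1&0&0&0&1\end{pmatrix}.
$$
Take $\bv=(-1,-1,0,0,0,1)$, so that $\w\cdot\bv=-2$. The vectors
$$
(0,1,0,-1,0,-1),\quad(1,0,0,0,-1,-1),\quad(1,1,-1,0,0,-2)
$$
of $L$ give $I_\bu=\{4\},\{5\},\{3,6\}$. The relations $t_4=t_5=0$ and
$A\bt=\0$ imply $t_1=t_2=-t_3$ and $t_6=2t_3$. Hence $B_\bv$ is a quotient
of $\C[t_3]/\langle t_3^2\rangle$, and $\w\cdot\bt=-t_3$.
\end{example}

\section{Newton polyhedra and root pairs}

In this section, we recall the sets introduced in \cite{BMS2}, and we use
them to describe the rings $B_\bv$.

Let $P$ be the Newton polyhedron of $\fa$, i.e., the sum of
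$\R_{\ge0}^n$ and the convex hull of $\a_1,\ldots,\a_r$. We call a
nonempty proper face of $P$ {\it admissible} if it lies in no coordinate
hyperplane. A proper face containing an admissible face is admissible. For
an admissible facet $F$, let $\ell_F$ be the linear form equal to $1$ on
$F$. Then $P$ is defined in $\R^n_{\ge0}$ by the inequalities
$\ell_F\ge1$, and $\ell_F(\a_j)\ge w_j$ for all $j$. The letter $F$ always
denotes a facet.

For an admissible face $G$, set
$$
A_G:=\{j\,|\,\ell_F(\a_j)=w_j\text{ for all }F\supseteq G\}.
$$
The vectors $\a_j$ $(j\in A_G)$ are the exponents of generators lying on
$G$ and the unit vectors in the recession cone of $G$. They span the
linear span $V_G$ of $G$. The space $V_G$ is also the locus where all
$\ell_F$ $(F\supseteq G)$ agree. We call their common value at $\p\in V_G$
the {\it level} of $\p$ on $G$. Set
\begin{align*}
M_G&:=\{\1+A\z\,|\,\z\in\Z^N,\ \w\cdot\z=0,\ z_j\ge0\ (j\notin A_G)\},\\
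M'_G&:=\{\1+A\z\,|\,\z\in\Z^N,\ \w\cdot\z=1,\ z_j\ge0\ (j\notin A_G)\}.
\end{align*}
Both sets increase with $G$. For $\z$ as in either definition and
$F\supseteq G$, we have
\begin{equation}
\label{eq:cost}
\ell_F(A\z)-\w\cdot\z=\sum_{j\notin A_G}z_j\,(\ell_F(\a_j)-w_j),
\end{equation}
and all terms on the right are nonnegative.

A {\it root pair} is a pair $(Q,\p)$ of an admissible face $Q$ and a point
$\p\in(M_Q\setminus M'_Q)\cap V_Q$. Its level is that of $\p$ on $Q$. The
main theorem of \cite{BMS2} states that the roots of $b_\fa(s)$ are the
negatives of the levels of the root pairs. We do not need it, and it will
follow from Proposition \ref{prop:faces}. For a root pair, set
\begin{align*}
\cF(Q,\p)&:=\{G\,|\,G\text{ is admissible},\ G\supseteq Q,\
\p\notin M'_G\},\\
\Delta(Q,\p)&:=\{\sigma\,|\,\sigma\subseteq A_G
\text{ for some }G\in\cF(Q,\p)\},\\
B(Q,\p)&:=\C[\bt]\big/\bigl(
\langle\,t^\sigma\,|\,\sigma\notin\Delta(Q,\p)\,\rangle
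+\langle A\bt\rangle\bigr).
\end{align*}

Fix $\bv\in H$, and put $\tau=\{j\,|\,v_j\notin\N\}$. We say that a set
$\rho$ with $\tau\subseteq\rho\subseteq\{1,\ldots,N\}$ is {\it rigid} if
no $\bu\in L$ satisfies
\begin{equation}
\label{eq:move}
\w\cdot\bu=1,\qquad v_j+u_j\ge0\quad(j\notin\rho).
\end{equation}
This is the optimality condition for a group relaxation in integer
programming (cf. \cite{HT}). Since $I_\bu\cap\tau=\emptyset$, a monomial
$t^\sigma$ is divisible by some $t^{I_\bu}$ with $\w\cdot\bu=1$ if and
only if $\sigma\cup\tau$ is not rigid. In particular, $B_\bv\ne0$ if and
only if $\tau$ is rigid.

\begin{lemma}
\label{lem:rigid}
Let $\rho$ be rigid. Then there is a smallest admissible face $G$ with
$\rho\subseteq A_G$, and $A_G$ is rigid for this face.
\end{lemma}

\begin{proof}
Suppose that some $\bu\in L$ has $\w\cdot\bu>0$ and $u_j\ge0$ for
$j\notin\rho$. If $\w\cdot\bu>1$, choose $j\le r$ with $u_j>0$, subtract
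$1$ from $u_j$, and add $\a_j$ to the last $n$ coordinates of $\bu$. This
preserves the conditions and lowers $\w\cdot\bu$ by one. Repeating it, we
get a solution of \eqref{eq:move}, which is impossible. Hence, by Farkas'
lemma, there is a linear form $\lambda$ with $\lambda(\a_j)\ge w_j$ for
all $j$ and with equality for $j\in\rho$. It is nonzero, its coefficients
are nonnegative, and $\lambda\ge1$ on $P$.

Put $\y=\sum_{j\in\rho}\a_j$ and $k=\sum_{j\in\rho}w_j$. Since
$A\bv=-\1$, every row of $A$ has a positive entry in a column indexed by
$\tau$. Thus all coordinates of $\y$ are positive, and $k=\lambda(\y)>0$.
The point $\y/k$ lies in $P$, and $\lambda(\y/k)=1$. Therefore the face
$G$ containing $\y/k$ in its relative interior is admissible. For an
admissible facet $F$, we have $\ell_F(\y)=k$ if and only if
$\rho\subseteq A_F$. This proves the first assertion.

As $\y/k$ is a relative interior point of $G$, we can write $\y=A\z$ with
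$\z\in\Q^N$, $\w\cdot\z=k$, $z_j>0$ for $j\in A_G$, and $z_j=0$ otherwise.
Subtract the indicator vector of $\rho$ from $\z$ and clear denominators.
We obtain $\bu^0\in L$ with $\w\cdot\bu^0=0$, which is positive on
$A_G\setminus\rho$ and zero outside $A_G$. If $\bu$ solved \eqref{eq:move}
for $A_G$, then $\bu+i\bu^0$ would solve it for $\rho$ when $i$ is large.
Hence $A_G$ is rigid.
\end{proof}

\begin{lemma}
\label{lem:p}
Let $Q$ be an admissible face with $\tau\subseteq A_Q$. Let $\z\in\Z^N$
satisfy $\w\cdot\z=0$ and $z_j=v_j$ for $j\notin A_Q$, and put
$\p=\1+A\z$. Then
\begin{enumerate}
\item[\rm (1)] $\p\in M_Q\cap V_Q$, and its level is $-\w\cdot\bv$.
\item[\rm (2)] For an admissible face $G\supseteq Q$, the set $A_G$ is
rigid if and only if $\p\notin M'_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z_j\in\N$ for $j\notin A_Q$. Moreover $\p=A(\z-\bv)$, and
$\z-\bv$ is supported on $A_Q$. This gives (1). A vector $\bu\in L$ solves
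\eqref{eq:move} for $A_G$ if and only if $\z+\bu$ exhibits $\p$ as an
element of $M'_G$. This gives (2).
\end{proof}

We take the maximum of the empty set to be $0$.

\begin{proposition}
\label{prop:faces}
The number $m(\alpha)$ is the maximum of $\nil(\w\cdot\bt;B(Q,\p))$ over
the root pairs $(Q,\p)$ of level $\alpha$.
\end{proposition}

\begin{proof}
We use Corollary \ref{cor:local}. Suppose that $\w\cdot\bv=-\alpha$ and
$B_\bv\ne0$. Let $Q$ be the face given by Lemma \ref{lem:rigid} for
$\rho=\tau$. Since $A_Q$ contains an index $j\le r$, there is a vector
$\z$ as in Lemma \ref{lem:p}, and $(Q,\p)$ is a root pair of level
$\alpha$. By Lemma \ref{lem:rigid}, a set $\sigma\cup\tau$ is rigid if and
only if it lies in a rigid set $A_G$. Such a face $G$ contains $Q$. Hence
$B_\bv=B(Q,\p)$ by Lemma \ref{lem:p} (2).

Conversely, let $(Q,\p)$ be a root pair of level $\alpha$. Write
$\p=\1+A\z$ as in the definition of $M_Q$, and write $\p=A\z'$ with
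$\z'\in\Q^N$ supported on $A_Q$. Then $\bv=\z-\z'$ belongs to $H$, and
Lemma \ref{lem:p} applies. Thus $\w\cdot\bv=-\alpha$, and $A_G$ is rigid
for all $G\in\cF(Q,\p)$. Consequently $I_\bu\notin\Delta(Q,\p)$ whenever
$\w\cdot\bu=1$, and $B(Q,\p)$ is a quotient of $B_\bv$.
\end{proof}

\begin{example}[Continuation of Example \ref{ex:1-1}]
\label{ex:1-2}
We have $\tau=\{1,2\}$. The face $Q$ is the edge joining $\a_1$ and
$\a_2$, and we may take $\p=(1,1,2)$. Two facets $F,F'$ contain $Q$:
$$
\ell_F=\tfrac12(x_1+x_2+x_3),\quad A_F=\{1,2,3\};\qquad
\ell_{F'}=x_1+x_2,\quad A_{F'}=\{1,2,6\}.
$$
Both forms are less than $1$ at $\p-\1$. By \eqref{eq:cost},
$\cF(Q,\p)=\{Q,F,F'\}$. Hence $B_\bv=\C[t_3]/\langle t_3^2\rangle$, and
$m(2)\ge2$.
\end{example}

\section{Subcomplexes and toric varieties}

In this section, we attach an integer $\nu(\cK)$ to a subcomplex $\cK$ of
the boundary of a polytope.

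Let $\Pi$ be a rational polytope in a real vector space $W$ of dimension
$d\ge0$, with the origin in its interior. Let $\psi$ be the positively
homogeneous function on $W$ equal to $1$ on the boundary of $\Pi$. We
count $\emptyset$ as a proper face of dimension $-1$, the cone over it
being $\{\0\}$. A {\it subcomplex} is a nonempty set $\cK$ of proper faces
of $\Pi$ which is closed under taking faces.

Let $\Delta$ be a simplicial complex on a finite index set, and let a
rational vector $\y_j\in W$ be given for each index $j$. Denote by
$\C[\Delta]$ the Stanley--Reisner ring
$\C[t_j]/\langle t^\sigma\,|\,\sigma\notin\Delta\rangle$, and set
$$
B(\Delta):=\C[\Delta]\Big/
\Bigl\langle\,\sum_j\mu(\y_j)t_j\,\Big|\,\mu\in W^*\Bigr\rangle,
\qquad h:=\sum_j\psi(\y_j)t_j .
$$
We say that $\Delta$ is {\it carried by} $\cK$ if, for each
$\sigma\in\Delta$, the vectors $\y_j$ $(j\in\sigma)$ lie in the cone over
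one member of $\cK$. An example is a triangulation $T$ of $\cK$, the
vectors being its vertices. All our triangulations are without new
vertices.

\begin{lemma}
\label{lem:carry}
If $\Delta$ is carried by $\cK$ and $T$ is a triangulation of $\cK$, then
$\nil(h;B(\Delta))\le\nil(h;B(T))$.
\end{lemma}

\begin{proof}
The Stanley--Reisner ring of a simplicial fan is the ring of continuous
functions on its support which are polynomial on each cone \cite{Bil}.
Hence $h^k=0$ in $B(T)$ means that
\begin{equation}
\label{eq:pp}
\psi^k=\sum_i\mu_if_i
\end{equation}
on the cone over $\cK$, with $\mu_i\in W^*$ and $f_i\in\C[T]$.

Let $\Sigma$ be the fan of the coordinate orthants $\R_{\ge0}^\sigma$
$(\sigma\in\Delta)$. Pull \eqref{eq:pp} back to its support by the map
$\bt\mapsto\sum_jt_j\y_j$. Then $\mu_i$ becomes $\sum_j\mu_i(\y_j)t_j$.
The function $\psi$ becomes $h$, because it is linear on the cone over
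each member of $\cK$. The $f_i$ become piecewise polynomial functions on a
rational subdivision $\Sigma'$ of $\Sigma$, which we may take to be
smooth.

The subdivision gives a proper birational morphism of smooth toric
varieties. Their equivariant Chow rings, tensored with $\C$, are the rings
of piecewise polynomial functions on $\Sigma'$ and $\Sigma$ \cite{Pay}. By
the projection formula \cite{EG}, the push-forward is a
$\C[\Delta]$-linear map to $\C[\Delta]$ sending $1$ to $1$ (cf.
\cite{Bri}). Applying it to the pulled back identity, we get $h^k=0$ in
$B(\Delta)$.
\end{proof}

By Lemma \ref{lem:carry}, the number
$$
\nu(\cK):=\nil(h;B(T))
$$
does not depend on $T$. We call it the {\it index} of $\cK$.

\begin{remark}
The ring $B(T)$ is the Chow ring, with complex coefficients, of the toric
variety of the fan over $T$. The linear forms on its part of degree $k$
are the balanced weights on the $k$-dimensional cones of this fan (cf.
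\cite{FS}). Thus $\nu(\cK)-1$ is the largest dimension of a balanced
weighted subfan whose degree with respect to $h$ is nonzero.
\end{remark}

We say that $E\in\cK$ is {\it interior} if all proper faces of $\Pi$
containing $E$ belong to $\cK$. For $d\ge1$ and a facet $F$ of $\Pi$, let
$\mu_F$ be the linear form equal to $1$ on $F$.

\begin{proposition}
\label{prop:index}
\begin{enumerate}
\item[\rm (1)] We have $1\le\nu(\cK)\le d+1$, and $\nu(\cK)\ge d-\dim E$
for every interior face $E$. In particular, $\nu(\cK)=d+1$ if $\cK$ is the
whole boundary.
\item[\rm (2)] Let $d\ge1$, $\xi\in W$, and $c\in\R$. Suppose that $\cK$
consists of the facets $F$ with $\mu_F(\xi)<c$ and their faces. Then
$\nu(\cK)$ is the maximum of $d-\dim E$ over the interior faces $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $d=0$ we have $B(T)=\C$ and $h=0$. Let $d\ge1$. Divide each vertex
$\y$ of $\Pi$ by $1+\varepsilon_\y$, where the $\varepsilon_\y$ are small
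generic rational numbers. The boundary of the resulting simplicial
polytope gives a triangulation $\overline T$ of the boundary of $\Pi$. For
a maximal simplex $\sigma\in\overline T$, there is a linear form
$\mu_\sigma$ with
$$
\mu_\sigma(\y)=1+\varepsilon_\y\quad(\y\in\sigma),\qquad
\mu_\sigma(\y)<1+\varepsilon_\y\quad(\y\notin\sigma).
$$
It is close to $\mu_F$ if $\sigma\subseteq F$. Let $T$ be the
triangulation of $\cK$ induced by $\overline T$.

The ring $B(\overline T)$ is the cohomology ring of a projective
simplicial toric variety of dimension $d$ \cite[\S 5.2]{Ful}. Its
dimension over $\C$ is the number of maximal simplices. For
$\rho\in\overline T$, the monomial $t^\rho$ is a positive multiple of the
class of an orbit closure of dimension $d-|\rho|$. Let $\int$ be the
degree map, extended by zero in degrees less than $d$. The class $h$ is
the pull-back of an ample class on the toric variety of the fan over the
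faces of $\Pi$. If $E$ is the smallest face of $\Pi$ containing $\rho$,
the image of the above orbit closure has dimension $d-1-\dim E$. Hence
\begin{equation}
\label{eq:deg}
\int h^kt^\rho\ne0\quad\Longleftrightarrow\quad k=d-|\rho|=d-1-\dim E .
\end{equation}
If $E$ is interior, every simplex containing $\rho$ belongs to $T$. Then
$f\mapsto\int ft^\rho$ factors through the quotient $B(T)$ of
$B(\overline T)$.

(1)\quad The ring $B(T)$ is nonzero, and it vanishes in degrees greater
than $d$. For an interior face $E$, apply \eqref{eq:deg} to a simplex
$\rho\subseteq E$ of dimension $\dim E$.

(2)\quad After a small change of $c$ and $\xi$, we may assume that no
$\mu_F(\xi)$ equals $c$, and that $\xi$ is not in the span of $d-1$
vertices. If the $\varepsilon_\y$ are small enough, a maximal simplex
$\sigma$ belongs to $T$ if and only if $\mu_\sigma(\xi)<c$. Write
$\xi=\sum_{\y\in\sigma}\xi_\y\y$, and divide $\sigma$ into
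$\sigma^+$ and $\sigma^-$ according to the sign of $\xi_\y$. For another
maximal simplex $\sigma'\ne\sigma$,
$$
\mu_\sigma(\xi)-\mu_{\sigma'}(\xi)=
\sum_{\y\in\sigma\setminus\sigma'}
\xi_\y\,(1+\varepsilon_\y-\mu_{\sigma'}(\y)).
$$
Therefore
\begin{equation}
\label{eq:shell}
\sigma^+\subseteq\sigma'\ \Rightarrow\ \mu_\sigma(\xi)<\mu_{\sigma'}(\xi),
\qquad
\sigma^-\subseteq\sigma'\ \Rightarrow\ \mu_\sigma(\xi)>\mu_{\sigma'}(\xi).
\end{equation}
Order the maximal simplices by $\mu_\sigma(\xi)$. By \eqref{eq:shell}, the
matrix $(\int t^{\sigma_1^+}t^{\sigma_2^-})$ is triangular with nonzero
diagonal. Thus the $t^{\sigma^+}$ form a basis of $B(\overline T)$, as in
\cite[\S 5.2]{Ful}.

If $\sigma\notin T$, then $\sigma^+\notin T$ by \eqref{eq:shell}. Hence
the $t^{\sigma^+}$ with $\sigma\in T$ span $B(T)$. If $\sigma\in T$, then
all maximal simplices containing $\sigma^-$ belong to $T$, so that the
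smallest face containing $\sigma^-$ is interior. Consequently the forms
$f\mapsto\int ft^{\sigma^-}$ $(\sigma\in T)$ are defined on $B(T)$, and by
triangularity their common kernel is zero. If $h^k\ne0$ in $B(T)$, one of
them is nonzero on $h^k$. By \eqref{eq:deg}, we then have $k=d-1-\dim E$
for an interior face $E$.
\end{proof}

\begin{example}
\label{ex:2-1}
For $c\in\{0,\frac12\}$, let $\Pi_c$ be the quadrilateral with vertices
$$
(1,0),\quad(0,1),\quad(-1,c),\quad(0,-1).
$$
Let $\cK_c$ consist of $\emptyset$ and the two vertices $(1,0)$ and
$(-1,c)$. It has no interior face. We have
$$
B(T)=\C[t_1,t_2]/\langle t_1t_2,\ t_1-t_2,\ ct_2\rangle,\qquad h=t_1+t_2.
$$
Hence $\nu(\cK_0)=2$ and $\nu(\cK_{1/2})=1$.
\end{example}

\section{Multiplicities}

In this section, we prove the formula for $m(\alpha)$, and we evaluate it
for normal ideals.

Let $Q$ be an admissible face of $P$. The space $W=\R^n/V_Q$ has dimension
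$d=n-1-\dim Q$. Choose a convex combination $\lambda$ of the $\ell_F$
$(F\supseteq Q)$ with positive rational coefficients. The forms
$\mu_F=\lambda-\ell_F$ are defined on $W$. Set
$$
\Pi_Q:=\{\y\in W\,|\,\mu_F(\y)\le1\text{ for all }F\supseteq Q\}.
$$
This polytope is the face figure of $P$ at $Q$. Indeed, it is identified
with the section $\lambda=1$ of the cone $\{\ell_F\ge0\ (F\supseteq Q)\}$,
taken modulo the lineality space. The admissible faces $G\supseteq Q$
correspond bijectively to its proper faces
$$
\overline G:=\{\y\in\Pi_Q\,|\,\mu_F(\y)=1\text{ for all }F\supseteq G\}.
$$
We have $\overline Q=\emptyset$ and $d-\dim\overline G=n-\dim G$. For a
root pair $(Q,\p)$, set
$$
\cK(Q,\p):=\{\overline G\,|\,G\in\cF(Q,\p)\}.
$$
It is a subcomplex, since $M'_G$ increases with $G$.

\begin{lemma}
\label{lem:compare}
For a root pair $(Q,\p)$ and any choice of $\lambda$,
$$
\nil(\w\cdot\bt;B(Q,\p))=\nu(\cK(Q,\p)).
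$$
\end{lemma}

\begin{proof}
Write $\Delta=\Delta(Q,\p)$ and $\cK=\cK(Q,\p)$. Let $\y_j$ be the image
of $\a_j$ in $W$. If $G\in\cF(Q,\p)$ and $j\in A_G$, then
$\mu_F(\y_j)\le\lambda(\a_j)-w_j$ for all $F\supseteq Q$, with equality
for $F\supseteq G$. Hence $\psi(\y_j)=\lambda(\a_j)-w_j$, and $\y_j$ lies
in the cone over $\overline G$. Thus $\Delta$ is carried by $\cK$. The
ring $B(Q,\p)$ is a quotient of $B(\Delta)$, and the image of $h$ is
$\lambda(A\bt)-\w\cdot\bt=-\w\cdot\bt$. Lemma \ref{lem:carry} gives the
inequality $\le$.

For the other inequality, choose a triangulation $T$ of $\cK$ and a linear
section $\iota:W\to\R^n$ with $\lambda\circ\iota=0$. A vertex $\y$ of
$\cK$ is $\overline{G_\y}$ for a face $G_\y$. We have
$\ell_F(\iota(\y))=-1$ for all $F\supseteq G_\y$. Hence
$\iota(\y)=A\z^\y$ for some $\z^\y\in\R^N$ supported on $A_{G_\y}$, and
$\w\cdot\z^\y=-1$. Consider the homomorphism
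$$
\C[\bt]\longrightarrow B(T),\qquad
\bt\longmapsto\sum_\y t_\y\,\z^\y .
$$
It sends $A\bt$ to $\sum_\y t_\y\,\iota(\y)=\0$. If the image of
$t^\sigma$ is nonzero, then $\sigma$ is covered by the sets $A_{G_\y}$ for
the vertices $\y$ of one simplex of $T$. This simplex lies in
$\overline G$ for some $G\in\cF(Q,\p)$, so that $\sigma\subseteq A_G$.
Therefore the homomorphism factors through $B(Q,\p)$. It sends
$-\w\cdot\bt$ to $h$, which proves the inequality $\ge$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every nonzero proper monomial ideal $\fa$, the multiplicity of
$-\alpha$ as a root of $b_\fa(s)$ is
$$
m(\alpha)=\max\{\nu(\cK(Q,\p))\,|\,
(Q,\p)\text{ is a root pair of level }\alpha\}.
$$
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:faces} and Lemma \ref{lem:compare}.
\end{proof}

\begin{remark}
By Musta\c{t}\u{a} \cite{Mus}, the Bernstein--Sato polynomial of
$\sum_{j=1}^ry_jx^{\a_j}$, a polynomial in $n+r$ variables, is
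$(s+1)b_\fa(s)$. Theorem \ref{thm:main} determines it as well.
\end{remark}

Let $\alpha_0$ be the minimum of $\ell_F(\1)$ over the admissible facets.
It is the log canonical threshold of $\fa$ \cite{How}.

\begin{corollary}
\label{cor:simple}
\begin{enumerate}
\item[\rm (1)] If $\alpha<\alpha_0+1$, then $m(\alpha)$ is the maximum of
$n-\dim Q$ over the root pairs $(Q,\p)$ of level $\alpha$.
\item[\rm (2)] We have $m(\alpha)\le n$. Equality holds if and only if
$0<\alpha\le1$ and $\alpha\a\in\Z^n$ for a vertex $\a$ of $P$ with
positive coordinates.
\item[\rm (3)] We have $m(\alpha)\ge2$ if and only if there is a root pair
$(Q,\p)$ of level $\alpha$ such that no linear form equals $1$ on all
faces in $\cF(Q,\p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)\quad By \eqref{eq:cost}, a point of $M'_G\cap V_G$ has level at least
$\alpha_0+1$. Hence $\cK(Q,\p)$ is the whole boundary, and Proposition
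\ref{prop:index} (1) applies.

(2)\quad We have $\nu(\cK(Q,\p))\le n-\dim Q$. If the index is $n$, then
$Q$ is a vertex $\a$ with positive coordinates, and $\p=\alpha\a$. By
\eqref{eq:cost}, $\alpha>0$. If $\alpha>1$, then
$\p\in\1+\a+\N^n\subseteq M'_Q$, a contradiction. Conversely, if
$0<\alpha\le1$ and $\p=\alpha\a\in\Z^n$, then
$\p\in\1+\N^n\subseteq M_Q$ and $\p\notin M'_Q$. Now apply (1).

(3)\quad The element $\w\cdot\bt$ vanishes in $B(Q,\p)$ if and only if
some linear form takes the value $w_j$ at $\a_j$ for all $j\in A_G$ and
$G\in\cF(Q,\p)$.
\end{proof}

Recall that $\fa$ is {\it normal} if all its powers are integrally closed,
i.e., if $x^\p\in\fa^k$ for all $k\ge1$ and $\p\in kP\cap\Z^n$.

\begin{theorem}
\label{thm:normal}
Let $\fa$ be normal. Then $m(\alpha)$ is the maximum of $n-\dim G$ over
the admissible faces $G$ such that
\begin{enumerate}
\item[\rm (a)] the affine hull of $\alpha G$ contains a lattice point, and
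\item[\rm (b)] $\alpha-1<\ell_F(\1)\le\alpha$ for all facets
$F\supseteq G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that
\begin{equation}
\label{eq:normal}
\begin{aligned}
M_G&=\{\p\in\Z^n\,|\,\ell_F(\p-\1)\ge0\text{ for all }F\supseteq G\},\\
M'_G&=\{\p\in\Z^n\,|\,\ell_F(\p-\1)\ge1\text{ for all }F\supseteq G\}.
\end{aligned}
\end{equation}
The inclusions $\subseteq$ follow from \eqref{eq:cost}. Suppose that
$\ell_F(\p-\1)\ge\delta$ for all $F\supseteq G$, where $\delta\in\{0,1\}$.
Put $\y=\sum_{j\in A_G}\a_j$ and $k=\sum_{j\in A_G}w_j$. The coordinates
of $\y$ are positive, and $\ell_F(\y)\ge k$, with equality exactly for
$F\supseteq G$. Hence $\p-\1+i\y\in(ik+\delta)P$ for large $i$. By
normality, this point is $A\z$ with $\z\in\N^N$ and $\w\cdot\z=ik+\delta$.
Subtracting $i$ from the coordinates of $\z$ in $A_G$, we get the opposite
inclusions.

Let $(Q,\p)$ be a root pair of level $\alpha$. By \eqref{eq:normal}, we
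have $\ell_F(\1)\le\alpha$ for all $F\supseteq Q$, and a face
$G\supseteq Q$ belongs to $\cF(Q,\p)$ if and only if it lies in a facet
with $\ell_F(\1)>\alpha-1$. The last inequality reads
$\mu_F(\xi)<\lambda(\1)-\alpha+1$, where $\xi$ is the image of $\1$ in
$W$. By Proposition \ref{prop:index}, $\nu(\cK(Q,\p))=n-\dim G$ for a face
$G\supseteq Q$ such that $\overline G$ is interior. This face satisfies
(a) and (b).

Conversely, let $G$ satisfy (a) and (b), and let $\p$ be a lattice point
as in (a). By \eqref{eq:normal}, $(G,\p)$ is a root pair of level
$\alpha$, and $\cK(G,\p)$ is the whole boundary. Its index is $n-\dim G$.
\end{proof}

\begin{example}[Continuation of Example \ref{ex:1-2}]
\label{ex:1-3}
More generally, let $\fa$ be generated by all squarefree monomials of
degree $k$, where $1\le k<n$. Put $c=n-k$. We have $x^\p\in\fa^q$ if and
only if $\sum_i\min(p_i,q)\ge qk$. Hence $\fa$ is normal, and $P$ is
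defined in $\R_{\ge0}^n$ by
$$
\sum_{i\in S}x_i\ge|S|-c\qquad(S\subseteq\{1,\ldots,n\},\ |S|>c).
$$
At a boundary point with positive coordinates, equality holds exactly for
the sets $S$ between $S_1=\{i\,|\,x_i<1\}$ and $S_2=\{i\,|\,x_i\le1\}$.
Thus the admissible faces correspond to the pairs $S_1\subseteq S_2$ with
$|S_1|=c+j_1$, $|S_2|=c+j_2$, and $1\le j_1\le j_2\le k$.

The affine hull of such a face is given by $\sum_{i\in S_1}x_i=j_1$ and
$x_i=1$ $(i\in S_2\setminus S_1)$. Its codimension is $j_2-j_1+1$.
Condition (a) means $j_1\alpha\in\Z$ if $j_1=j_2$, and $\alpha\in\Z$ if
$j_1<j_2$. Condition (b) means $\alpha-1<1+c/j\le\alpha$ for
$j_1\le j\le j_2$. By Theorem \ref{thm:normal},
$$
b_\fa(s)=\prod_{j=1}^k\bigl(s+1+\lceil c/j\rceil\bigr)
\prod_{\alpha\in\Omega}(s+\alpha),
$$
where $\Omega$ is the set of non-integers of the form $1+(c+i)/j$ with
$0\le i<j\le k$. For $n=3$ and $k=2$, we get $(s+2)^2(s+\frac32)$.
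\end{example}

\section{Realization of subcomplexes}

In this section, we show that the subcomplexes in Theorem \ref{thm:main}
are arbitrary, even when the Newton polyhedron is kept fixed.

\begin{theorem}
\label{thm:real}
Let $\Pi\subseteq\R^d$ $(d\ge1)$ be a rational polytope with the origin in
its interior, and put $n=d+2$. Then there are a polyhedron
$P\subseteq\R^n$, an order isomorphism $E\mapsto G_E$ from the proper
faces of $\Pi$ to the admissible faces of $P$, and a number $\alpha$ with
the following property.

For every subcomplex $\cK$ of the boundary of $\Pi$, there is a monomial
ideal of finite colength with Newton polyhedron $P$ such that
\begin{enumerate}
\item[\rm (1)] $G_E$ occurs in a root pair of level $\alpha$ if and only
if $E\in\cK$,
\item[\rm (2)] $m(\alpha)=\nu(\cK)$.
\end{enumerate}
\end{theorem}

\begin{proof}
A rational dilation of $\Pi$ does not change the index. Hence we may
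assume that the forms $\mu_F$ have integer coefficients. Define
$\pi:\R^n\to\R^d$ and a linear form $\phi$ by
$$
\pi(\x)=(x_1+x_2-2x_{i+2})_{1\le i\le d},\qquad
\phi(\x)=3x_1+2x_2+\cdots+2x_n .
$$
The kernel of $\pi$ is spanned by $\1$ and $\e_1-\e_2$. Choose an integer
$\kappa$ greater than all $|\mu_F(\pi(\e_i))|$, and put
$\Lambda_F=\kappa\phi-\mu_F\circ\pi$. Then
\begin{equation}
\label{eq:Lambda}
\Lambda_F(\e_i)>\kappa,\qquad\Lambda_F(\1)=\kappa(2n+1).
\end{equation}
For a positive integer $K$, set
$$
P:=\{\x\in\R_{\ge0}^n\,|\,\Lambda_F(\x)\ge\kappa K\text{ for all }F\},
\qquad\alpha:=\frac{K+2n+2}{K}.
$$
We have $\min_F\Lambda_F=\kappa\phi-\psi\circ\pi$, and all inequalities
$\Lambda_F\ge\kappa K$ are equalities at a positive multiple of $\1$.
Hence the admissible faces of $P$ are
$$
G_E:=\{\x\in P\,|\,\Lambda_F(\x)=\kappa K\text{ for all }F\supseteq E\}.
$$
They are compact. For the edge $Q=G_\emptyset$, the space $V_Q$ is the
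kernel of $\pi$, and the choice $\lambda=\phi/K$ identifies $\Pi_Q$ with
$\kappa K\Pi$.

The polyhedron $P$ depends on $K$ by dilation. Choose a positive
$K_0\in2\kappa\Z$ such that for $K=K_0$ its vertices lie in $2\kappa\Z^n$.
Let $Z_E$ be the lattice generated by the differences of the vertices of
$G_E$ for $K=K_0$. Now fix a multiple $K$ of $K_0$ so large that, for
every $E$, the relative interior of $\alpha G_E$ meets every coset of
$Z_E$ in the affine hull of $\alpha G_E$.

Let $\Gamma_0$ be the set of componentwise minimal elements of
$P\cap2\kappa\Z^n$. It contains the vertices of $P$ and all points of
$G_E\cap2\kappa\Z^n$. The differences of the latter generate a lattice
containing $Z_E$. Let $\Gamma_1$ be the set of points $\p'-\1$, where
$\p'$ is a lattice point in the relative interior of $\alpha G_{E'}$ for
some $E'\notin\cK$. These points lie in $\N^n$, and by \eqref{eq:Lambda}
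\begin{equation}
\label{eq:extra}
\Lambda_F(\p'-\1)\ge\kappa K+\kappa,\quad
\text{with equality if and only if }F\supseteq E'.
\end{equation}
Let $\fa$ be generated by the monomials with exponents in
$\Gamma_0\cup\Gamma_1$. It has finite colength, its Newton polyhedron is
$P$, and no point of $\Gamma_1$ lies on an admissible face.

Let $\p$ be a lattice point in the affine hull of $\alpha G_E$. We claim
that
\begin{equation}
\label{eq:claim}
\p\in M'_{G_E}\quad\Longleftrightarrow\quad E\notin\cK .
\end{equation}
If $E\notin\cK$, then $\p-\1\in\Gamma_1+Z_E$ by the choice of $K$. Hence
$\p\in M'_{G_E}$. Conversely, suppose that $\p=\1+A\z$ as in the
definition of $M'_{G_E}$. For every $F\supseteq E$, equation
\eqref{eq:cost} gives
$$
\kappa=\sum_{j\notin A_{G_E}}z_j\,(\Lambda_F(\a_j)-\kappa Kw_j),
$$
where all terms are nonnegative. The factor in parentheses exceeds
$\kappa$ for a unit vector, is a multiple of $2\kappa$ for a point of
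$\Gamma_0$, and is at least $\kappa$ for a point of $\Gamma_1$. Hence
exactly one point of $\Gamma_1$ has a positive coefficient, and it gives
equality in \eqref{eq:extra} for all $F\supseteq E$. Its face $E'$
satisfies $E'\subseteq E$ and $E'\notin\cK$. Thus $E\notin\cK$, and
\eqref{eq:claim} is proved.

The affine hull of $\alpha Q$ contains the lattice point
$(K+2n+2)(\e_1-\e_2)$. Therefore the relative interior of $\alpha Q$
contains a lattice point $\p_0$. We have $\p_0\in\1+\N^n\subseteq M_Q$.
Now \eqref{eq:claim} gives (1), and it shows that $(Q,\p_0)$ is a root
pair with subcomplex $\cK$. It also gives
$\cF(G_E,\p)\subseteq\cF(Q,\p_0)$ for every root pair $(G_E,\p)$ of level
$\alpha$, so that $B(G_E,\p)$ is a quotient of $B(Q,\p_0)$. Hence (2)
follows from Proposition \ref{prop:faces} and Lemma \ref{lem:compare}.
\end{proof}

\begin{example}[Continuation of Example \ref{ex:2-1}]
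\label{ex:2-2}
Apply Theorem \ref{thm:real} to $\cK_0$ and $\cK_{1/2}$. We obtain two
monomial ideals in four variables, and we may use the same $K$, hence the
same $\alpha$, for both. Their posets of admissible faces are isomorphic.
In both cases, the root $-\alpha$ comes from one edge and two opposite
two-dimensional faces around it, and from no other face. Its multiplicity
is $2$ for the first ideal and $1$ for the second.
\end{example}

\begin{thebibliography}{BMS3}

\bibitem[Bil]{Bil}
L.~J. Billera, {\it The algebra of continuous piecewise polynomials},
Adv. Math. {\bf 76} (1989), 170--183.

\bibitem[Bri]{Bri}
M.~Brion, {\it Piecewise polynomial functions, convex polytopes and
enumerative geometry}, Banach Center Publ. {\bf 36} (1996), 25--44.

\bibitem[BMS1]{BMS1}
N.~Budur, M.~Musta\c{t}\u{a}, and Morihiko Saito, {\it Bernstein--Sato
polynomials of arbitrary varieties}, Compos. Math. {\bf 142} (2006),
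779--797.

\bibitem[BMS2]{BMS2}
N.~Budur, M.~Musta\c{t}\u{a}, and Morihiko Saito, {\it Combinatorial
description of the roots of the Bernstein--Sato polynomials for monomial
ideals}, Comm. Algebra {\bf 34} (2006), 4103--4117.

\bibitem[BMS3]{BMS3}
N.~Budur, M.~Musta\c{t}\u{a}, and Morihiko Saito, {\it Roots of
Bernstein--Sato polynomials for monomial ideals: a positive characteristic
approach}, Math. Res. Lett. {\bf 13} (2006), 125--142.

\bibitem[EG]{EG}
D.~Edidin and W.~Graham, {\it Equivariant intersection theory},
Invent. Math. {\bf 131} (1998), 595--634.

\bibitem[Ful]{Ful}
W.~Fulton, {\it Introduction to toric varieties}, Ann. of Math. Stud.
{\bf 131}, Princeton University Press, 1993.

\bibitem[FS]{FS}
W.~Fulton and B.~Sturmfels, {\it Intersection theory on toric varieties},
Topology {\bf 36} (1997), 335--353.

\bibitem[HLY]{HLY}
S.~Hosono, B.~H. Lian, and S.-T. Yau, {\it Maximal degeneracy points of
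GKZ systems}, J. Amer. Math. Soc. {\bf 10} (1997), 427--443.

\bibitem[HT]{HT}
S.~Ho\c{s}ten and R.~R. Thomas, {\it Standard pairs and group relaxations
in integer programming}, J. Pure Appl. Algebra {\bf 139} (1999), 133--157.

\bibitem[How]{How}
J.~A. Howald, {\it Multiplier ideals of monomial ideals},
Trans. Amer. Math. Soc. {\bf 353} (2001), 2665--2671.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, {\it Bernstein--Sato polynomials for general ideals
vs. principal ideals}, Proc. Amer. Math. Soc. {\bf 150} (2022),
3655--3662.

\bibitem[Nag]{Nag}
M.~Nagamine, {\it Hilbert series and logarithmic degrees of
$A$-hypergeometric series}, arXiv:2608.01778.

\bibitem[OS]{OS}
G.~Okuyama and Mutsumi Saito, {\it Logarithmic $A$-hypergeometric series
II}, Beitr. Algebra Geom. {\bf 64} (2023), 1057--1086.

\bibitem[Pay]{Pay}
S.~Payne, {\it Equivariant Chow cohomology of toric varieties},
Math. Res. Lett. {\bf 13} (2006), 29--41.

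\bibitem[QG]{QG}
E.~Quinlan-Gallego, {\it Bernstein--Sato roots for monomial ideals in
positive characteristic}, Nagoya Math. J. {\bf 244} (2021), 25--34.

\bibitem[Sai]{Sai}
Mutsumi Saito, {\it Logarithmic $A$-hypergeometric series},
Internat. J. Math. {\bf 31} (2020), 2050110.

\bibitem[SST]{SST}
Mutsumi Saito, B.~Sturmfels, and N.~Takayama, {\it Gr\"obner deformations
of hypergeometric differential equations}, Algorithms Comput. Math.
{\bf 6}, Springer, 2000.

\end{thebibliography}

\end{document}
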